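# Sensitivity Limits of Impurity Thermometers in Structured Fermionic Environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well a single spin-½ impurity can measure the temperature of a non-interacting fermionic environment with an arbitrary spectrum. Earlier work on Ising and Kondo impurities identified the free-spin signal to noise ratio, 0.663, as the optimum, and found that spin-flip scattering lowers it. We show that both conclusions depend on the environment. For Ising coupling to $K$ channels we obtain the exact optimum over all baths. It equals that of a two-level probe with a $4^K$-fold degenerate excited level, and is 1.116 for one channel. A power-law diverging density of states gives a universal low-temperature response above the free-spin value. For antiferromagnetic Kondo coupling to four or more channels there is no finite optimum: at fixed exchange and field, suitable baths make the signal to noise ratio arbitrarily large. The growth in our construction is very slow, and we prove that no bath allows growth faster than logarithmic in the inverse temperature.

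## I. Introduction

The temperature of a cold electronic device is often inferred from a small probe that has equilibrated with it. For a weakly coupled probe the best possible precision is known. It is fixed by the number of probe levels, and for a spin-½ the quantum signal to noise ratio (QSNR) cannot exceed 0.663 [1]. Strong coupling can help far below the gap of the probe, where the weak-coupling signal is exponentially small [2–5]. Larger peak values have been obtained with probes made of several spins or levels [6–8].

Mihailescu, Campbell and Mitchell studied a single spin coupled to an explicit fermionic bath [9], a setting later extended to multiparameter sensing [10]. With Ising coupling they found essentially the free-spin response for every bath they considered. With Kondo coupling, their numerical renormalization group calculations gave a universal but weaker response. The free-spin value was recovered only when probe-bath entanglement was suppressed.

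In this work we optimize over the spectrum of the environment and allow $K$ conduction channels. Only the impurity spin is measured, and all results are analytic.

First, we solve the optimization for Ising coupling. The optimum is finite, independent of temperature, and larger than the free-spin value.

Second, we prove our main result: spin-flip terms remove this ceiling. For $K\ge4$, the QSNR of the isotropic Kondo model is unbounded. One spin coupled to four bath orbitals can therefore outperform any weakly coupled probe of fixed finite dimension.

Finally, we bound the QSNR for every bath and every coupling. To our knowledge, none of these three limits has been established before.

## II. Preliminaries

### A. Equilibrium thermometry with a spin

Our models conserve the total spin projection, so the impurity state is diagonal, with spin-up probability $p=\frac12+\langle S_I^z\rangle$. With $k_B=1$, the QSNR is

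$$
\mathcal Q=\frac{|T\partial_Tp|}{\sqrt{p(1-p)}} .\tag{1}
$$

It is $T$ times the square root of the quantum Fisher information of the impurity.

Our reference is a probe with one ground state and a $g$-fold degenerate level at energy $xT$. Its QSNR and peak QSNR are

$$
\mathcal Q_g(x)=\frac{|x|}{2\cosh[(x-\ln g)/2]},\qquad q(g)=\max_x\mathcal Q_g(x).\tag{2}
$$

We use these definitions for all real $g>0$. The function $q(g)=q(1/g)$ increases with $|\ln g|$, and $0\le q(g)-\frac12|\ln g|\le q(1)$. For $g\ge1$ the maximizer is the positive root of $x\tanh[(x-\ln g)/2]=2$, and $q=\frac12\sqrt{x^2-4}$. The free spin has $q(1)\simeq0.663$, and the best weakly coupled $d$-level probe has $q(d-1)$ [1].

### B. Physical system and model

We take the $K$-channel version of the Hamiltonian of Ref. [9],

$$
H=\sum_{a=1}^K\sum_{k,\sigma}\epsilon_{ak}c^\dagger_{ak\sigma}c_{ak\sigma}
+J^zS_I^zS_0^z+\tfrac12J^\perp(S_I^+S_0^-+S_I^-S_0^+)+B_IS_I^z+B_0S_0^z .\tag{3}
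$$

Each channel has one orbital at the impurity position, and $\vec S_0$ is the total spin of these $K$ local orbitals. The bath is non-interacting and spin independent, and energies are measured from the chemical potential. Channel $a$ is specified by its local density of states (DoS) $\rho_a$. This may be any probability measure on $[-D,D]$.

Appendix C shows that, at $T>0$, both $p$ and $\partial_Tp$ are continuous under weak convergence of the $\rho_a$. Upper bounds therefore need only be proved for finite baths. Likewise, each discrete bath used below can be broadened into continuous bands with an arbitrarily small change in $\mathcal Q$.

### C. Entropy differences

We use two elementary facts. Suppose that a Hamiltonian splits into two sectors with partition functions $Z_{1,2}$ and entropies $\mathcal S_{1,2}$. Since $T\partial_T\ln Z=\mathcal S-\ln Z$, the probability $P_1$ of the first sector obeys

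$$
T\partial_TP_1=P_1(1-P_1)\left[\mathcal S_1-\mathcal S_2-\ln(Z_1/Z_2)\right].\tag{4}
$$

A probe that distinguishes two equally likely sectors thus has a sensitivity set by their entropy difference.

Next, one species of free fermions with single-particle Hamiltonian $h$ has entropy $\mathcal S[h]=\operatorname{Tr}s(h/T)$, where $s(x)=\ln(1+e^{-x})+x/(1+e^x)$. A potential on a single orbital changes it by a bounded amount:

$$
\big|\mathcal S[h+v|0\rangle\langle0|]-\mathcal S[h]\big|\le\ln2 .\tag{5}
$$

To see this, take $v>0$ without loss of generality. The two spectra interlace, so the difference $\xi(\omega)$ of their eigenvalue counting functions lies in $[0,1]$. The entropy change is $\int\xi(Tx)s'(x)\,dx$, and the positive and negative parts of $s'$ each have total weight $\ln2$. Taking $v\to\infty$ shows that Eq. (5) also covers removal of the orbital.

## III. Impurity Thermometry

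### A. Ising coupling

For $J^\perp=0$, the two values of $S_I^z$ label sectors in which the bath is free. Let $\Delta\mathcal S$ and $\Delta F$ be the bath entropy and free energy with the impurity up, minus those with it down. Neither depends on $B_I$. Equation (4) gives exactly

$$
\mathcal Q=\frac{|\ell-\Delta\mathcal S|}{2\cosh(\ell/2)},\qquad \ell=-\frac{B_I+\Delta F}{T}.\tag{6}
$$

Varying $B_I$ sweeps $\ell$ over the real line, so the peak QSNR is $q(e^{|\Delta\mathcal S|})$.

Flipping the impurity changes the potential on one orbital for each of the $2K$ fermion species. Equation (5) then gives $|\Delta\mathcal S|\le2K\ln2$. To saturate this, let each channel be a single level at zero energy and set $B_0=J^z/2$. With the impurity down, field and exchange cancel, and the bath has entropy $2K\ln2$. With the impurity up, its entropy vanishes as $J^z/T\to\infty$.

**Result 1.** *At every temperature, the supremum over all baths, Ising couplings and fields is*

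$$
\sup_{J^\perp=0}\mathcal Q=q(4^K).\tag{7}
$$

For one channel $q(4)\simeq1.116$, which is about 2.8 times the free-spin Fisher information. For many channels $q(4^K)\sim K\ln2$.

The saturating arrangement is a fermionic counterpart of the star-shaped spin network of Abiuso *et al.* [6], in which a central spin frees or freezes its neighbors. Equation (7) adds that no bath spectrum can improve on it. The optimum uses independent fields $B_I$ and $B_0$, whereas Ref. [9] concentrated on $B_0=B_I$ and $B_0=0$.

### B. Kondo coupling

We now take $J^z=J^\perp=J>0$ and $B_I=B_0=B$, as in Ref. [9].

#### 1. Narrow band limit

A single channel already beats the free spin if it is particle-hole asymmetric. Let the bath be one level at energy $3J/4+B/2$. The states with this level empty have energies $\pm B/2$, and the impurity-electron singlet has energy $B/2$. All other states lie higher by an amount of order $J$.

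For $J/T\to\infty$ at fixed $x=B/T$, write $w=e^{-x}$. Then

$$
p=\frac{3w/2}{1+2w},\qquad \mathcal Q=\frac{x\sqrt{3w}}{(1+2w)\sqrt{2+w}} .\tag{8}
$$

At $x=\ln14$ this gives $\mathcal Q\simeq0.743$. The gain occurs in a weak field, and comes from thermal population of a maximally entangled probe-bath state.

#### 2. Multichannel case

The interaction in Eq. (3) acts on a space of dimension $2\times4^K$. One might therefore expect a ceiling like Eq. (7) for any coupling. This expectation is false.

**Result 2.** *Fix $K\ge4$, $0<J\le2D/3$ and $B=7J/4$. For every sufficiently small $T/J$ there is a bath for which*

$$
\mathcal Q\ \ge\ \frac1{\sqrt6}\,\ln\ln\ln\frac JT-C_K ,\tag{9}
$$

*where $C_K$ depends only on $K$. In particular, $\sup\mathcal Q=\infty$.*

The proof is in Appendix B. It rests on an auxiliary impurity model with four spinless species,

$$
H_{\rm aux}=H_{\rm free}-nN,\qquad n=d^\dagger d,\qquad N=\sum_{\alpha=1}^3f_\alpha^\dagger f_\alpha ,\tag{10}
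$$

where $d$ and $f_\alpha$ are single orbitals of the four species.

This model can reproduce itself at a lower energy. We add one high-energy level to each species and give the old $f_\alpha$ orbitals a small amplitude $\tau$ in the interaction. At order $\tau^2$ the low-energy states then form two sectors. The *active* sector is a scaled copy of Eq. (10). In the *frozen* sector, three fermions are bound on the new levels.

Passing between the sectors moves three fermions and first occurs at order $\tau^3$. Aligning their ground energies therefore adds one nearly degenerate state. After $L$ stages there are $L$ such states, although the interaction still involves only four orbitals.

The Kondo model supplies one further stage. Its active sector has the impurity down, and its frozen sector has the impurity up with probability $4/5$. By Eq. (4), the magnetization then detects an entropy difference of at least $\ln L-O(1)$.

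The construction also shows that the impurity entropy of the fixed interaction in Eq. (10) is unbounded over free baths. For a conformal bath, by contrast, the impurity entropy can only decrease on cooling [11].

## IV. Dependence on Environmental Spectral Features

### A. Power-law environments

The enhancement in Eq. (6) survives in gapless hosts down to zero temperature. Let every channel have $\rho(\omega)\propto|\omega|^r$ on $[-D,D]$, with $-1<r<0$. Take Ising coupling with any $J^z>0$, and set $B_0=J^z/2$.

Appendix A shows that there is a field $B_c$ such that, as $T\to0$ at fixed $x=(B_c-B_I)/T$,

$$
\mathcal Q\to\mathcal Q_g(x),\qquad g=4^{K|r|}.\tag{11}
$$

The impurity behaves as a two-level probe with a fractional degeneracy. The curve does not depend on $J^z$ or $D$, and it reaches the optimum (7) as $r\to-1$.

Reference [9] models twisted bilayer graphene by $K=1$ and $r=-1/4$. In that case the peak is $q(\sqrt2)\simeq0.763$. A universal response thus need not have low sensitivity. Anomalous residual entropies are already known for power-law hosts [12] and for potential scattering [13]. Equation (11) turns such an entropy into a thermometric gain.

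### B. Arbitrary environments

The growth found in Result 2 cannot be made fast.

**Result 3.** *There is an absolute constant $C$ such that, for all baths supported in $[-D,D]$, all couplings, all fields and all $T>0$,*

$$
\mathcal Q\le CK\ln\!\left(2+\frac{KD}T\right).\tag{12}
$$

No choice of spectrum can therefore give a QSNR that grows as a power of $D/T$. The linear dependence on $K$ in Eq. (7) is also optimal up to the logarithm.

The proof is in Appendix C. It divides the bath into dyadic energy shells and maps each shell to a chain. Arunachalam *et al.* [14], building on Ref. [15], use this representation to show that thermal impurity states involve only polynomially many configurations. We derive the form of that count needed here and convert it into a bound on $\partial_Tp$.

## V. Conclusions

The free-spin sensitivity is not a limit for impurity thermometers. With Ising coupling the exact limit is $q(4^K)$, and singular hosts give a universal response above the free-spin value. With Kondo coupling to at least four channels there is no temperature-independent limit.

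These statements are consistent with the numerical results of Ref. [9], which concern different baths and field settings. They show that the harmful effect of spin flips found there is not general.

Result 2 settles a question of principle and is not a practical design. Its bath is finely tuned to the target temperature, and that temperature is far below experimental reach. The true growth rate lies between Eqs. (9) and (12) and remains open. We also do not know whether a finite ceiling exists for Kondo coupling with $K\le3$.

## Appendix A: Ising impurity in a power-law environment

For a continuous bath, the function $\xi$ of Sec. II C is the spectral shift function [16],

$$
\xi_v(\omega)=\frac1\pi\arg\left[1-vG(\omega+i0)\right],\qquad G(z)=\int\frac{\rho(\epsilon)\,d\epsilon}{z-\epsilon}.\tag{A1}
$$

It lies in $[0,1]$ for $v>0$ and in $[-1,0]$ for $v<0$. For the power-law DoS, as $\omega\to0$,

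$$
G(\omega+i0)\sim\pi\rho(\omega)\left[\tan(\pi|r|/2)\operatorname{sgn}\omega-i\right].\tag{A2}
$$

This diverges, so $\xi_v(0^\pm)=\frac12(\operatorname{sgn}v\pm|r|)$ for every $v\ne0$.

At $B_0=J^z/2$ the bath feels no potential when the impurity is down. When it is up, the two spin species feel $v=\pm J^z/2$. Dominated convergence gives

$$
\Delta\mathcal S=K\sum_{v=\pm J^z/2}\int\xi_v(Tx)s'(x)\,dx\ \longrightarrow\ -2K|r|\ln2=-\ln g .\tag{A3}
$$

Integrating $\partial_T\Delta F=-\Delta\mathcal S$ yields $\Delta F=-B_c+T\ln g+o(T)$, with $B_c=-\Delta F(0)$. Hence $\ell\to x-\ln g$, and Eq. (6) becomes Eq. (11).

## Appendix B: Construction for the Kondo impurity model

### 1. Perturbation theory

We use the Schrieffer–Wolff theorem in the following form [17]. Let $H_0\ge0$ have kernel projector $P$ and no spectrum in $(0,\Delta)$. Let

$$
H=H_0+\tau V+\tau^2W+O(\tau^3),\qquad PVP=0 .
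$$

For small $\tau$ there is a unitary $U=1+O(\tau)$ such that $UHU^\dagger$ commutes with $P$. Its block on $1-P$ is at least $\Delta/2$, and its block on $P$ is

$$
\tau^2\left[H_{\rm eff}+O(\tau)\right],\qquad H_{\rm eff}=PWP-PVH_0^{-1}VP .\tag{B1}
$$

All errors are in operator norm. The constants and the allowed range of $\tau$ depend only on $\Delta$ and on norm bounds for the terms of $H$. They do not depend on the dimension. Using Eq. (B1) to engineer interactions follows the idea of perturbative gadgets [18].

### 2. A self-reproducing interaction

In Eq. (10), let the $d$ species have single-particle Hamiltonian $\mathsf a$, and let each $f$ species have $\mathsf b$. Fix a sufficiently small absolute constant $\gamma_1>0$ and define $\gamma_{L+1}=\frac72\gamma_L^5$.

**Claim.** *For every $L\ge1$ there are $L\times L$ matrices $\mathsf a,\mathsf b$ and normalized orbitals $d,f$ with the following properties.*

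*(i) Each matrix has lowest eigenvalue $\gamma_L$, and each further eigenvalue is at least twice the preceding one. Also $\|H_{\rm free}\|=\operatorname{Tr}\mathsf a+3\operatorname{Tr}\mathsf b\le7$.*

*(ii) The lowest $L$ eigenvalues of $H_{\rm aux}$ span an interval of length $\delta_L\gamma_L$, with $\delta_L\le1$.*

*Proof.* For $L=1$, take $\mathsf a=\mathsf b=\gamma_1$, so that $\delta_1=0$.

Given stage $L$, set $\tau=\gamma_L^2$. Add a level $y$ to the first species and a level $e_\alpha$ to each of the others. Define

$$
\mathsf a'=4\oplus\tfrac72\tau^2\mathsf a,\qquad
\mathsf b'=\left(\tfrac23+\kappa\tau^2\right)\oplus\tfrac72\tau^2\mathsf b,
$$

$$
d'=\frac{y+d}{\sqrt2},\qquad f'_\alpha=\sqrt{1-\tau^2}\,e_\alpha+\tau f_\alpha ,\tag{B2}
$$

where $\kappa$ is chosen below. Write $n'=d'^\dagger d'$ and $N_e=\sum_\alpha e_\alpha^\dagger e_\alpha$. The new Hamiltonian has the form required in Sec. B 1, with

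$$
\begin{aligned}
H_0&=4y^\dagger y+\tfrac23N_e-n'N_e,\\
V&=-n'\sum_\alpha(e_\alpha^\dagger f_\alpha+f_\alpha^\dagger e_\alpha),\\
W&=\tfrac72H_{\rm free}-n'N+(n'+\kappa)N_e .
\end{aligned}\tag{B3}
$$

For $N_e=k$, the orbitals $y$ and $d$ can hold zero, one or two fermions. The corresponding eigenvalues of $H_0$ are

$$
\frac{2k}3,\qquad \frac12\left(4+\frac k3\pm\sqrt{16+k^2}\right),\qquad 4-\frac k3 .\tag{B4}
$$

The lower one-fermion value vanishes at $k=0$ and $k=3$, and exceeds 0.09 at $k=1$ and $k=2$. The kernel therefore has two parts:

- In the active sector, $y$ and all $e_\alpha$ are empty. Every old mode, including $d$, is unrestricted.
- In the frozen sector, $N_e=3$ and one fermion occupies a fixed combination of $y$ and $d$. The remaining old modes are unrestricted.

The operator $V$ changes $N_e$ by one, while $H_0$ and $W$ conserve it. Hence $PVP=0$, and $H_{\rm eff}$ does not connect the two sectors.

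In the active sector $n'$ projects to $n/2$, so $PWP=\frac72H_{\rm free}-\frac12nN$. There $V$ acts only when $d$ is occupied, and $n'|d\rangle=|d'\rangle/\sqrt2$. The intermediate states have $N_e=1$ and one-fermion Hamiltonian $h_1-|d'\rangle\langle d'|$, with $h_1=\frac23+4|y\rangle\langle y|$. We have

$$
\langle d'|h_1^{-1}|d'\rangle=\tfrac12\left(\tfrac3{14}+\tfrac32\right)=\tfrac67,\qquad
\langle d'|\left(h_1-|d'\rangle\langle d'|\right)^{-1}|d'\rangle=\frac{6/7}{1-6/7}=6 .
$$

The second-order term is thus $-3nN$, and

$$
H_{\rm eff}^{\rm active}=\tfrac72\left(H_{\rm free}-nN\right)=\tfrac72H_{\rm aux}.\tag{B5}
$$

In the frozen sector, $H_{\rm eff}$ is $3\kappa$ plus an operator independent of $\kappa$. Choose $\kappa$ so that the two sectors have the same lowest eigenvalue. By (i), $|\kappa|$ and all norms in Eq. (B3) are bounded independently of $L$.

The lowest $L+1$ eigenvalues of $H_{\rm eff}$ now lie within $\frac72\delta_L\gamma_L$ of each other. The new lowest single-particle level is $\frac72\tau^2\gamma_L=\gamma_{L+1}$. Equation (B1) therefore gives

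$$
\delta_{L+1}\le\delta_L+C\tau/\gamma_L=\delta_L+C\gamma_L ,\tag{B6}
$$

with an absolute constant $C$. For small $\gamma_1$ we have $\gamma_{L+1}\le\gamma_L/2$, so $\delta_L\le2C\gamma_1\le1$ at every stage. Property (i) is preserved because the new levels are $4$ and $\frac23+O(\tau^2)$, while the rescaled old levels sum to $O(\tau^2)$. ∎

Write $\gamma=\gamma_L$ and evaluate entropies at temperature $\gamma$. By (ii), no eigenstate of $H_{\rm aux}$ has probability above $e/L$. Together with (i), this gives

$$
\mathcal S(H_{\rm aux})\ge\ln L-1,\qquad \mathcal S[\mathsf a],\ \mathcal S[\mathsf b]\le\sum_{j\ge0}s(2^j)<1.05 .\tag{B7}
$$

### 3. Embedding in the Kondo model

Choose units with $J=4$ and $B=7$, so that $D\ge6$. Take $\mathsf a,\mathsf b,d,f$ from the Claim. Channel 1 has local orbital $d$. Channels 2, 3 and 4 each have a new local orbital $e$. For both spin directions, the single-particle Hamiltonians are

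$$
\begin{aligned}
h^{(1)}&=\tfrac52|d\rangle\langle d|+\tfrac{t^2}{48}\mathsf a,\\
h^{(2,3,4)}&=\left(\tfrac72+\kappa t^2\right)|e\rangle\langle e|+t\left(|e\rangle\langle f|+|f\rangle\langle e|\right)
+t^2\left(\tfrac3{16}|f\rangle\langle f|+\tfrac1{48}\mathsf b\right).
\end{aligned}\tag{B8}
$$

Here $t$ is small and $\kappa$ is a new tuning parameter. Any further channel is a single level at energy 6.

We apply Eq. (B1) in powers of $t$, adding the constant $7/2$ to $H$. At $t=0$ the occupation of each local orbital is conserved. A doubly occupied orbital has no spin and costs at least 5 more than an empty one, so consider only empty and singly occupied orbitals.

Let $n$ be the occupation of $d$ and $N_e$ that of the three $e$ orbitals. Let $j\le(n+N_e)/2$ be their total spin, and let $m$ be the spin projection including the impurity. With any further channels empty, the eigenvalues of $H_0$ are

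$$
\tfrac52n+\tfrac72N_e+7m+\tfrac72+
\begin{cases}2j,&\text{total spin }j+\frac12,\\-2j-2,&\text{total spin }j-\frac12.\end{cases}\tag{B9}
$$

Each branch is lowest at maximal $j$ and minimal $m$. The two minima are $N_e$ and $5-2n-N_e$. An electron in a further channel raises these expressions by at least $6-\frac92$. Hence $H_0\ge0$ has gap 1, and its kernel again has two parts:

- In the active sector the impurity is down and $N_e=0$. The orbital $d$ is empty or holds a spin-down electron.
- In the frozen sector $n=1$, $N_e=3$ and $j=2$, with total spin $\frac32$ and $m=-\frac32$.

The frozen local state is $\sqrt{4/5}\,|{\uparrow},-2\rangle-\sqrt{1/5}\,|{\downarrow},-1\rangle$, where the second label is $S_0^z$. The projector $\Pi$ onto impurity spin up therefore reduces to $0$ in the active sector and to $4/5$ in the frozen sector.

The first-order perturbation is the $e$–$f$ hopping, which changes $N_e$ by one. So $PVP=0$, and the sectors do not mix in $H_{\rm eff}$. Both $H_0$ and $V$ conserve $n$, the charge of each channel and the total spin projection. The second-order terms are therefore diagonal in channel and spin.

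In the active sector, a spin-down electron hopping onto $e$ reaches a state of energy 1 for either value of $n$. For a spin-up electron, Eq. (B9) and the Clebsch–Gordan coefficients give:

| $n$ | Intermediate energies | Weights | Mean inverse energy |
|---|---|---|---|
| 0 | $8,\ 4$ | $\frac12,\ \frac12$ | $\frac3{16}$ |
| 1 | $8,\ 6,\ 2$ | $\frac13,\ \frac12,\ \frac16$ | $\frac5{24}=\frac3{16}+\frac1{48}$ |

The shift $-\frac3{16}$ cancels the corresponding term in Eq. (B8). What remains is an attraction of strength $\frac1{48}$ between $d_\downarrow$ and the three orbitals $f_\uparrow$.

Thus $48H_{\rm eff}^{\rm active}$ is $H_{\rm aux}$ for these four species, plus a decoupled free Hamiltonian for the four species of opposite spin. At temperature $\gamma$ its entropy satisfies

$$
\mathcal S_{\rm active}\ge\ln L-1 .\tag{B10}
$$

In the frozen sector the local state is unique. Up to a constant, $48H_{\rm eff}^{\rm frozen}$ describes eight free species. Two have Hamiltonian $\mathsf a$ with the orbital $d$ removed. Six have Hamiltonian $\mathsf b$ with a potential on $f$. Equations (5) and (B7) give

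$$
\mathcal S_{\rm frozen}\le8(1.05+\ln2)<14 .\tag{B11}
$$

### 4. Sensitivity

Set $T=t^2\gamma/48$. The parameter $\kappa$ shifts only the frozen block of $H_{\rm eff}$, so we can choose it to make the two sectors equally likely. This $\kappa$ is bounded independently of $L$. Indeed, apart from the shift both blocks have bounded norm, their dimensions are $e^{O(L)}$, and $L\gamma_L\le1$.

For the effective model, Eq. (4) gives

$$
p=\tfrac25,\qquad |T\partial_Tp|=\tfrac15\left|\mathcal S_{\rm active}-\mathcal S_{\rm frozen}\right|\ge\tfrac15(\ln L-15).\tag{B12}
$$

To transfer this to the full model, use $T\partial_Tp=\langle\Pi H/T\rangle-\langle\Pi\rangle\langle H/T\rangle$ and take $t\le\gamma^3$. There are three errors:

1. The unitary $U$ changes $\Pi$ by $O(t)$.
2. The low-energy block of $H/T$ has norm $O(1/\gamma)$ and differs from its effective value by $O(t/\gamma)$. By the Duhamel formula, the two Gibbs states differ by $O(t/\gamma)$ in trace norm.
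3. The high-energy block has probability at most $e^{O(L+K)-1/(4T)}$, and $\|H/T\|=O(1/T)$. Here $1/T\ge\gamma^{-7}$ and $L\le1/\gamma$, so its contribution is $O(\gamma)$.

The errors in $p$ and $T\partial_Tp$ are therefore $O(t/\gamma^2)+O(\gamma)=O(\gamma)$. Since $\sqrt{p(1-p)}=\sqrt6/5+O(\gamma)$, for large $L$ we obtain

$$
\mathcal Q\ge\frac{\ln L}{\sqrt6}-C_K .\tag{B13}
$$

Varying $t$ reaches every $T\le\gamma_L^7/48$. For a given small $T$, take the largest $L$ satisfying this inequality. Since $\gamma_{L+1}\ge\gamma_1^{5^L}$, we have $\ln(J/T)\le C\,5^L$. Hence $\ln L\ge\ln\ln\ln(J/T)-C$, which proves Result 2. ∎

## Appendix C: Bound for arbitrary environments

Let $\Lambda=\ln(2+KD/T)$. In this appendix $C$ denotes absolute constants whose values may change from line to line. We continue $p$ to complex inverse temperature $\beta=(1+z)/T$, with $|z|\le1/10$.

### 1. Comparing two baths

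Include the local orbitals in the impurity. The rest of channel $a$ is then described by a positive hybridization measure $\Gamma_a$ on $[-D,D]$. Its total weight is the variance of $\rho_a$, which is at most $D^2$. After this part of the bath is integrated out, it enters only through the antiperiodic kernel

$$
\Delta_a(u)=-\beta^2\int\Gamma_a(d\epsilon)\,k(u,\beta\epsilon),\qquad k(u,y)=\frac{e^{-uy}}{1+e^{-y}},\qquad 0<u<1 .
$$

Let $\tilde H$ have the same local terms but measures $\tilde\Gamma_a$, and set $\eta=\sup_{a,u}|\Delta_a-\tilde\Delta_a|$. The effective action is linear in $\Delta_a$. We may therefore apply the hybridization expansion [19] to the difference of the kernels, with $\tilde H$ as the unperturbed Hamiltonian.

The term of order $n$ has a prefactor $1/(n!)^2$, at most $(2K)^{2n}$ species labels, and $2n$ time integrals over $[0,1]$. Its integrand is an $n\times n$ determinant of kernel differences times a time-ordered trace. Hadamard's inequality bounds the determinant by $n^{n/2}\eta^n\le n!\,\eta^n$. Hölder's inequality bounds the trace by $\operatorname{Tr}e^{-(\operatorname{Re}\beta)\tilde H}$.

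Summing over $n\ge1$ gives, for $O=1$ and $O=\Pi$,

$$
\left|\mathcal R\operatorname{Tr}Oe^{-\beta H}-\operatorname{Tr}Oe^{-\beta\tilde H}\right|
\le\left(e^{4K^2\eta}-1\right)\operatorname{Tr}e^{-(\operatorname{Re}\beta)\tilde H}.\tag{C1}
$$

The factor $\mathcal R$ is a ratio of free partition functions and cancels in $p$.

### 2. Reducing the bath

Divide the band into $[-T,T]$ and shells $\pm(\lambda,2\lambda]$, with $\lambda=2^jT$ and $j\ge0$. There are $O(\Lambda)$ intervals. On each, replace $\Gamma_a$ by its Gaussian quadrature. This is a positive measure with at most $m$ atoms in the interval and the same moments up to degree $2m-1$.

Around each interval, consider the concentric complex disc whose radius is the length of the interval. For the central interval, $|\beta\epsilon|\le2.2<\pi$ on this disc. For the shells, $|\operatorname{Re}\beta\epsilon|\ge1/4$. In both cases $k(u,\beta\epsilon)$ is analytic there and bounded by $C$.

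Its Taylor polynomial of degree $2m-1$ is therefore accurate to $C4^{-m}$ on the interval, so $\eta\le C(D/T)^24^{-m}$. We can choose $m=O(\Lambda)$ such that $e^{4K^2\eta}-1\le1/10$.

### 3. Counting low-energy states

For each species and shell, tridiagonalize the levels into a chain with sites $i=0,1,\dots$. Only site 0 couples to the impurity. Apply a particle-hole transformation to the negative shells. Each chain then has spectrum in $[\lambda,2\lambda]$ and hoppings of magnitude at most $\lambda/2$.

Cut any set of chains, each just before some site $l\ge1$. The part of $\tilde H$ inside the cuts is at least the ground energy $\tilde E_0$ of $\tilde H$. This follows by using its ground state, with the outer sites empty, as a trial state. Bounding the outer parts and the cut bonds gives

$$
\tilde H-\tilde E_0\ \ge\sum_{\text{cut chains}}\lambda\Big[\sum_{i\ge l}n_i-\tfrac12(n_{l-1}+n_l)\Big].\tag{C2}
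$$

Average this inequality over the cuts. In each chain, give every possible cut the probability $\min(1/m,\,T/\lambda)$, and otherwise leave the chain uncut. The result is

$$
Y\equiv\frac{\tilde H-\tilde E_0}T\ \ge\sum_{\rm chains}\theta\sum_i(i-1)\,n_i,\qquad\theta=\min(1,2^j/m).\tag{C3}
$$

The right side is diagonal in the occupations, so it bounds $\ln\operatorname{Tr}e^{-Y/2}$ mode by mode. Each chain contributes at most $\sum_{i\ge0}\ln(1+e^{-\theta(i-1)/2})\le C/\theta$. The sum of $1/\theta\le1+m2^{-j}$ over all chains is at most $CK\Lambda$. The spin, the local orbitals and the central interval contribute at most $(1+2K+2Km)\ln2$. Hence

$$
\operatorname{Tr}e^{-Y/2}\le e^M,\qquad M=CK\Lambda\ge1 .\tag{C4}
$$

### 4. Bounding the derivative

Since $\operatorname{Tr}e^{-Y}\ge1$, the Gibbs state of $\tilde H$ has $\langle e^{Y/2}\rangle\le e^M$. For $|z|\le R=1/(20M)$, Jensen's inequality gives $\langle e^{|z|Y}\rangle\le e^{0.1}$. It follows that $|\langle e^{-zY}\rangle-1|\le e^{0.1}-1$.

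Divide Eq. (C1) by $e^{-\beta\tilde E_0}\operatorname{Tr}e^{-Y}$. The numerator of $p(z)$ then has modulus at most $1.1e^{0.1}$, and its denominator has modulus at least $2-1.1e^{0.1}$. Thus $p$ is analytic with $|p|\le2$ on this disc. Cauchy's estimate gives $|p''|\le16/R^2$ for $|z|\le R/2$.

For real $z$ we have $p(z)\ge0$. Choose $z$ with $|z|=R\sqrt{p(0)/8}$ and sign opposite to that of $p'(0)$. Taylor's theorem gives

$$
0\le p(0)-|p'(0)||z|+8z^2/R^2,\qquad\text{so}\qquad |p'(0)|\le\frac{\sqrt{32\,p(0)}}R .
$$

The same argument applies to $1-p$. Finally, $\min(p,1-p)\le2p(1-p)$ and $|p'(0)|=|T\partial_Tp|$. Hence $\mathcal Q\le8/R=160M$, which proves Result 3. ∎

The same estimates give the continuity used in Sec. II B. If the $\rho_a$ converge weakly, so do the $\Gamma_a$, and the local orbital energies converge too. Equation (C1) then gives convergence of $p$ at real $\beta$. All these functions are analytic and bounded by 2 on a common disc, so their derivatives converge by Vitali's theorem.
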